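\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{estimator}{Estimator}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\rbar}{\bar{r}}

\title{Estimating a Gaussian mean from samples with heterogeneous contamination rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the mean of $\cN(\mu,I_d)$ when the $i$th sample is replaced by an outlier with its own known probability $\lambda_i$. Chaudhuri, Li, and Courtade located the minimax squared error within a factor of $\sqrt d$ and left the gap as an open problem. We close it, and find that the answer depends on the adversary. For independent outliers, as in Huber's model, we give an explicit formula for the minimax error, truncated at one. The formula is correct up to universal constants for every profile of rates, every dimension, and every failure probability at most $1/5$. It can be a factor of $\sqrt d$ below the known upper bound, and it is a sum over about $\log^* d$ scales, all of which can contribute. A special case is the optimal rate for semi-verified mean estimation. For outliers that may depend on the clean data, we prove that the known upper bound is sharp, in both mean estimation and linear regression. Our estimator applies a counting and packing method to Voronoi cells, similar to that of Pensia, Jog, and Loh for balls, and alternates it with projections.
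\end{abstract}

\section{Introduction}

Data pooled from several sources are seldom equally reliable. A few observations may have been verified by hand, while the rest come from sources with very different error rates. Huber's model~\cite{Hub64} assigns one contamination rate to the whole sample, so it cannot say how such sources should be combined.

Chaudhuri, Li, and Courtade~\cite{CLC25} proposed a model in which sample $i$ is contaminated with a known probability $\lambda_i$; see also the survey~\cite[Section 3.4.3]{Survey26}. Order the rates so that $\lambda_1\le\dots\le\lambda_n$. Keeping the $m$ most reliable samples and applying a standard robust estimator gives squared error of order
\begin{equation}\label{eq:f}
f:=\min_{1\le m\le n}\Big\{\lambda_m^2+\frac dm\Big\}.
\end{equation}
For Gaussian mean estimation and linear regression, they proved that the minimax squared error lies between $cf/\sqrt d$ and $Cf$ whenever $f$ is below a small constant. They asked whether the discarded samples can reduce the error, or whether the gap is an artifact of the analysis. They also asked whether it matters if the outliers are chosen after seeing the clean data.

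An important special case is the semi-verified model of Charikar, Steinhardt, and Valiant~\cite{CSV17}, in which a few samples are clean and the others are mostly outliers. The work closest to ours is that of Chen, Compton, Kane, and Li~\cite{CCKL25}. For an inlier fraction $\alpha\le1/2$, they showed that sufficiently many samples determine a list of $L=\exp(O(\log^2(1/\alpha)/\epsilon^2))$ candidates, one of which is within $\epsilon$ of the mean, and that this list size is optimal. Their algorithm uses $d^{O(\log L)}+\exp(L)$ untrusted samples, and a few trusted samples then select from the list. These results show that heavily contaminated data can help. They do not determine the minimax error, even for two groups of samples.

In this paper, we determine the minimax error for an arbitrary profile $(\lambda_i)$. Our analysis uses a concentration inequality from, and has parallels with, the work of Pensia, Jog, and Loh~\cite{PJL19} on a different problem, location estimation from symmetric distributions with unknown scales. They compare the number of independent, non-identical samples in a ball with its mass under the average distribution, uniformly over balls. They then exclude distant candidates by packing: disjoint balls cannot have total mass above one. Finally, they combine two estimators by a projection. We count samples in Voronoi cells instead, and the same packing principle bounds the \emph{number} of plausible candidates. Unreliable samples thus produce a long list, more reliable samples shorten it, and projections keep the errors of successive stages orthogonal.

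Several other ingredients come from earlier work. Bounding a list by adding up the masses of Voronoi cells is due to Chen et al.~\cite{CCKL25}, following~\cite{DKS18}. We need a version that is sharp for small contamination rates, and obtain it from Mourtada's comparison theorem~\cite{Mou23}. Recursive dimension reduction with orthogonal errors appears in~\cite{LRV16,DKLP25}. In the lower bounds, hiding parameters under a maximum of densities is a standard device~\cite{CGR18,CLC25}, and hidden-direction constructions have given rates logarithmic in $n/d$ for missing data~\cite{VPHK26}.

Our results are the following:
\begin{itemize}
\item For independent outliers, we construct a hybrid estimator (Theorem~\ref{thm:upper}) and prove a matching lower bound (Theorem~\ref{thm:lower}). No relation among $n$, $d$, and the $\lambda_i$ is assumed.
\item We evaluate the rate in the semi-verified model, and give a simple profile for which it grows exactly like the iterated logarithm of $d$ (Proposition~\ref{prop:examples}).
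\item For outliers that depend on the clean data, which is the model formally defined in~\cite{CLC25}, we show that the rate is $f$ in both mean estimation and linear regression (Theorem~\ref{thm:adaptive}).
\end{itemize}
All rates are truncated at one. This covers the regime considered in~\cite{CLC25}, as well as regimes where $f$ is bounded away from zero but accurate estimation is possible. The results are statistical, and our estimator is not computationally efficient.

Section~\ref{sec:setup} defines the models, the rate, and three running examples. Section~\ref{sec:screen} analyzes one screening step, and Section~\ref{sec:hybrid} assembles such steps into the hybrid estimator. Section~\ref{sec:minimax} gives the lower bounds and returns to the examples. Proofs are in the appendices.

\medskip
\noindent\textbf{Notation:} The symbols $c$, $C$, $\lesssim$, and $\asymp$ refer to positive universal constants. We write $\gamma_\theta$ for $\cN(\theta,I)$, $\phi_\theta$ for its density, and $\|\cdot\|$ for the Euclidean norm. A set is $\Delta$-separated if distinct points are at distance at least $\Delta$. The squared Hellinger distance is $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$. It is subadditive over products, and total variation is at most $H$. Finally, $\log^*d$ is the number of times $\log_2$ must be applied to $d$ to reach a value at most one.

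\section{Problem setup}\label{sec:setup}

\subsection{Contamination models}

Let $X_1,\dots,X_n$ be i.i.d.\ from $\gamma_\mu$, with $\mu\in\R^d$ unknown. Independently for each $i$, the point $X_i$ is replaced by an outlier with probability $\lambda_i$, and we observe the resulting points $Z_1,\dots,Z_n$. The rates $0\le\lambda_1\le\dots\le\lambda_n\le1$ are known. Define
\[
a_i:=\log\frac1{1-\lambda_i}\in[0,\infty],\qquad N(t):=|\{i:a_i\le t\}|.
\]

In the \emph{oblivious} model, the outliers are drawn independently from arbitrary distributions $Q_i$, which may depend on $\mu$. Equivalently, the $Z_i$ are independent with laws satisfying
\begin{equation}\label{eq:dominate}
P_i\ge e^{-a_i}\gamma_\mu .
\end{equation}
In the \emph{adaptive} model, the outliers may also depend on all the $X_i$ and on the set of replaced indices.

For $\delta\in(0,1/5]$, let $\cM_{\rm ob}(\delta)$ be the infimum of all $u$ for which some estimator satisfies $\Prob(\|\muhat-\mu\|^2>u)\le\delta$, for every $\mu$ and every oblivious adversary. Let $\cM_{\rm ad}$ be the same quantity for adaptive adversaries, with $\delta=1/5$ as in~\cite{CLC25}.

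\subsection{The rate and its properties}

Let $\ell:=\lceil\log_2(1/\delta)\rceil\ge3$. For integers $k\ge1$, define
\begin{equation}\label{eq:rho}
\rho_k^2:=\min_{1\le m\le n}\ \min_{1\le j\le k}\Big\{\frac{a_m^2}{j}+\frac{k\,4^j}{m}\Big\},
\qquad
\rho_*^2:=\min_{1\le m\le n}\Big\{a_m^2+\frac{\ell}{m}\Big\},
\end{equation}
where $m$ and $j$ are integers. The choice $j=1$ gives a bound of the form~\eqref{eq:f} in dimension $k$. A larger $j$ reduces the bias, and we will see that its price is a list of about $2^{j/4}$ candidates in place of one.

We group dimensions into levels using the sequence $\kappa_0:=\ell$, $\kappa_{s+1}:=2^{\kappa_s}$. Let $S$ be the largest $s$ with $\kappa_s\le d$, or $S=-1$ if $d<\ell$. For $0\le s\le S$, let
\[
I_s:=\{k:\kappa_s\le k\le\min(\kappa_{s+1},d)\},\qquad r_s:=\max_{k\in I_s}\rho_k .
\]
The minimax rate in the oblivious model will be
\begin{equation}\label{eq:Psi}
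\Psi_\delta:=\rho_*^2+\sum_{s=0}^S r_s^2 .
\end{equation}

The next lemma, proved in Appendix~\ref{app:basic}, collects the facts we need about these quantities.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] For $s\ge0$ and $h\ge3$, we have $\kappa_{s+h}\ge4^{h+1}\kappa_{s+2}^3$.
\item[(ii)] If $\rho_k\le r<\infty$, then $N(r\sqrt j)\ge k4^j/r^2$ for some $1\le j\le k$.
\item[(iii)] If $0<r\le\rho_k$ and $r<\infty$, then $N(r\sqrt{j/2})\le 2k4^j/r^2$ for all $1\le j\le k$.
\item[(iv)] For positive reals $x_0,\dots,x_S$, let $\bar x_s:=\max_{s'}2^{-|s-s'|}x_{s'}$, and call $s$ a \emph{peak} if $\bar x_s=x_s$. Then $x_s\le\bar x_s\le2^{|s-s'|}\bar x_{s'}$ for all $s,s'$, and $\sum_s\bar x_s^2\le\frac53\sum_{s\text{ a peak}}x_s^2$.
\end{enumerate}
\end{lemma}

\subsection{Examples}

\begin{example}[equal rates]\label{ex:equal}
We have $a_i=a$ for all $i$.
\end{example}

\begin{example}[semi-verified data]\label{ex:semi}
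The first $n_0$ samples are clean, where $1\le n_0<n$. The others have $a_i=a$, where $n_0^{-1/2}\le a<\infty$.
\end{example}

\begin{example}[slowly degrading sources]\label{ex:slow}
We have $a_i^2=r^2\max\{0,\log(ir^2)\}$, where $0<r\le1$, $d\ge3$, and $n\ge16d^3/r^2$.
\end{example}

The following proposition is proved in Appendix~\ref{app:examples}.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item In Example~\ref{ex:equal}, $\Psi_\delta\asymp a^2+(d+\log(1/\delta))/n$.
\item In Example~\ref{ex:semi},
\begin{equation}\label{eq:semi}
\Psi_{1/5}\asymp\min\Big\{\frac d{n_0},\ \ \frac dn+\frac{a^2}{\log(e+na^2/d)}+\frac a{\sqrt{n_0}}\Big\}.
\end{equation}
\item In Example~\ref{ex:slow}, $\rho_k\asymp r$ for every $3\le k\le d$, and $\Psi_{1/5}\asymp r^2\log^*d$.
\end{enumerate}
\end{proposition}

The first statement is the classical rate for Huber's model~\cite{CGR18}. The third shows that the sum in~\eqref{eq:Psi} cannot be replaced by its largest term.

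\section{Analysis of a single screening step}\label{sec:screen}

\subsection{Concentration and packing inequalities}

For independent points $Z_1,\dots,Z_m$ with laws $P_1,\dots,P_m$, write
\[
R_m(A):=\frac1m\sum_{i=1}^m\mathbf 1\{Z_i\in A\},\qquad R(A):=\frac1m\sum_{i=1}^mP_i(A).
\]

\begin{lemma}\label{lem:vc}
Let $\mathcal A$ be a countable class of measurable sets with VC dimension at most $v$, where $v\ge1$. For $x>0$, with probability at least $1-e^{-x}$,
\[
\sup_{A\in\mathcal A}|R_m(A)-R(A)|\le C\sqrt{(v+x)/m}.
\]
\end{lemma}

This is the VC inequality for non-identical distributions. It follows from the expectation bound in the auxiliary results of~\cite{PJL19}, taken with $\sigma=1$, and the bounded differences inequality. The sharper form for sets of small mass will not be needed.

For a finite set $U$ and $\nu\in U$, let $A(\nu,U)$ be the open Voronoi cell of points strictly closer to $\nu$ than to any other point of $U$. Define
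\[
W(U):=\sum_{\nu\in U}\gamma_\nu(A(\nu,U))=\int\max_{\nu\in U}\phi_\nu .
\]
This is the Wills functional of $U$, up to normalization. The following minoration is proved in Appendix~\ref{app:wills}; see also~\cite[Section 3]{DGZ26}.

\begin{lemma}\label{lem:wills}
There is a constant $c_0>0$ such that every $\epsilon$-separated set $U$ with $M\ge2$ points and $0<\epsilon\le c_0$ satisfies $\log W(U)\ge c_0\,\epsilon\sqrt{\log M}$.
\end{lemma}

\subsection{Voronoi screening}

The estimator below involves universal constants $C_1$ and $K\ge5$, which are fixed in the proof of Lemma~\ref{lem:screen}.

\begin{estimator}[Voronoi screening]\label{est:screen}
The inputs are samples $Z_1,\dots,Z_m$ in a Euclidean space, an ordered countable set $T$ of candidates in that space, an integer $j\ge1$, and a radius $r>0$. Let $M:=\lfloor2^{j/4}\rfloor+1$ and $\Delta:=(K-1)r$. A candidate $\nu\in T$ \emph{survives} if
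\begin{equation}\label{eq:survive}
R_m(A(\nu,U))\ \ge\ e^{-r\sqrt j}\,\gamma_{\nu/2}\big(A(\nu/2,U/2)\big)-\frac{C_1r}{M}
\end{equation}
for every $\Delta$-separated set $U\subseteq T$ of size $M$ that contains $\nu$. The output is a maximal $\Delta$-separated list of survivors, chosen greedily.
\end{estimator}

Contamination can add mass to a cell, but by~\eqref{eq:dominate} it can remove only a limited fraction, so the test is one-sided. Halving $U$ on the right of~\eqref{eq:survive} lets a candidate survive when it is merely close to the mean.

\begin{lemma}\label{lem:screen}
There is a constant $c_1>0$ such that the following hold for $r\le c_1$.
\begin{enumerate}
\item[(i)] The output always has at most $2^{j/4}$ points.
\item[(ii)] Let $k\ge1$ be an integer such that either $|T|\le2^k$ or the space has dimension at most $k$. Suppose the $Z_i$ are independent with laws $P_i\ge e^{-r\sqrt j}\gamma_\theta$, some point of $T$ is within $r$ of $\theta$, and $m\ge k2^j/r^2$. Then with probability at least $1-e^{-4k}$, some point of the output is within $Kr$ of $\theta$.
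\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:screen}. We call $k$ the \emph{complexity} of the step. Since the step accepts either a subspace of dimension $k$ or a list of size $2^k$, its output can be passed to another step.

\section{Hybrid estimator}\label{sec:hybrid}

Simply chaining screening steps would multiply the error by $K$ each time. We avoid this in two ways. First, two steps suffice to descend a whole level. Second, after two levels the list is so short that we can replace it by its linear span and start afresh in that subspace.

Assume $\Psi_\delta<\infty$, and let $(\rbar_s)$ be the sequence obtained from $(r_s)$ as in Lemma~\ref{lem:basic}(iv). Call a pair of positive integers $(k,j)$ \emph{admissible at $\rbar$} if $N(\rbar\sqrt j)\ge k2^j/\rbar^2$. The next lemma is proved in Appendix~\ref{app:pass}.

\begin{lemma}\label{lem:pass}
Let $0\le s\le S$ and $k=\min(\kappa_{s+1},d)$. There are pairs $(k,j)$ and $(k',j')$, both admissible at $\rbar_s$, such that $k'\in I_s$, $j\le\min(k,k'+1)$, and $j'\le\kappa_s$. In addition, $(\ell,1)$ is admissible at $\rbar_*:=\sqrt2\rho_*$.
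\end{lemma}

\emph{Pass $s$} consists of two screening steps, with the parameters $(k,j)$ and then $(k',j')$. It turns an input of complexity $\min(\kappa_{s+1},d)$ into a list of at most $2^{\kappa_s}$ points. The \emph{final step} has parameters $(\ell,1)$ and returns at most one point.

\begin{estimator}[hybrid estimator]\label{est:hybrid}
Let $v_s:=12\rbar_s$ for $1\le s\le S$, and $v_0:=6\max(\rbar_0,\rbar_*)$. Start with $V_{S+1}:=\R^d$, and perform rounds $s=S,S-1,\dots,0$ as follows.
\begin{enumerate}
\item Project the samples onto $V_{s+1}$. Take as candidates a lattice in $V_{s+1}$ that has a point within $v_s$ of every point of $V_{s+1}$.
\item If $s\ge1$, run pass $s$ and then pass $s-1$. Let $V_s$ be the linear span of the resulting list.
\item If $s=0$, run pass $0$ and then the final step. Return the remaining point as $\muhat$.
\end{enumerate}
The $q$th step of round $s$ uses the radius $K^{q-1}v_s$. Each step has its own batch of samples, specified in Appendix~\ref{app:upper}. If a list is ever empty, return $0$. If $S=-1$, set $\rbar_0:=0$ and $V_1:=\R^d$, and run round $0$ with the final step only.
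\end{estimator}

\begin{theorem}\label{thm:upper}
There are universal constants $c,C>0$ such that, in the oblivious model with $\Psi_\delta\le c$, the hybrid estimator satisfies $\|\muhat-\mu\|^2\le C\Psi_\delta$ with probability at least $1-\delta$.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Round $s\ge1$ loses only the component of $\mu$ in $V_{s+1}\cap V_s^\perp$. These components are orthogonal, which is why squared errors add in~\eqref{eq:Psi}.

\section{Minimax bounds}\label{sec:minimax}

\subsection{Oblivious contamination}

We first quantify how well one contaminated sample can hide a vertex of a cube. The proof is in Appendix~\ref{app:hide}.

\begin{lemma}\label{lem:hide}
Let $D\ge1$, $0<r\le1/2$, $\tau=r/\sqrt D$, and $b\ge0$. There are probability densities $p_\theta\ge e^{-b}\phi_\theta$ on $\R^D$, indexed by $\theta\in\{\pm\tau\}^D$, such that whenever $\theta$ and $\theta'$ differ in one coordinate,
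\[
H^2(p_\theta,p_{\theta'})\le5\tau^2\exp\Big(-\frac{b^2}{64r^2}\Big)\,\mathbf 1\{b<r\sqrt D\}.
\]
\end{lemma}

One such cube yields the lower bound $c\min(1,\rho_k^2)$. To obtain the sum over levels, we place cubes in orthogonal subspaces and divide each budget $a_i$ among them. The details are in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
For all $n$, $d$, $(\lambda_i)$, and $\delta\in(0,1/5]$, we have $\cM_{\rm ob}(\delta)\ge c\min(1,\Psi_\delta)$. Together with Theorem~\ref{thm:upper}, this gives
\[
\min\{1,\cM_{\rm ob}(\delta)\}\asymp\min\{1,\Psi_\delta\}.
\]
\end{theorem}

\begin{remark}
Some truncation is unavoidable in this statement. If every $\lambda_i$ equals $1/2$, then $\Psi_\delta$ is finite but no estimator has finite error.
\end{remark}

\begin{remark}
Consider Example~\ref{ex:semi} with $n_0\ge3$, inlier fraction $\alpha=e^{-a}\le1/2$, and a target error $\epsilon$ below a small constant. By~\eqref{eq:semi}, error of order $\epsilon$ is attainable exactly when either $n_0\gtrsim d/\epsilon^2$, or
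\[
n_0\gtrsim\frac{\log^2(1/\alpha)}{\epsilon^4}\qquad\text{and}\qquad\log\frac nd\gtrsim\frac{\log^2(1/\alpha)}{\epsilon^2}.
\]
In the notation of the introduction, $dL^{O(1)}$ untrusted samples suffice, in place of $d^{O(\log L)}+\exp(L)$. The algorithm of~\cite{CCKL25} has the advantage of polynomial running time for fixed $\alpha$ and $\epsilon$, and is stated for outliers that may depend on the untrusted inliers.
\end{remark}

\subsection{Adaptive contamination and linear regression}

In linear regression, the clean samples are pairs $X_i=(\xi_i,y_i)$, with $\xi_i\sim\cN(0,I_d)$ and $y_i\mid\xi_i\sim\cN(\langle\xi_i,\beta\rangle,1)$. An outlier replaces the whole pair. Let $\cM_{\rm reg}$ be the analog of $\cM_{\rm ad}$ for estimating $\beta$. The setting of~\cite{CLC25}, with a fixed design covariance and noise level, reduces to this one by a linear change of variables.

\begin{theorem}\label{thm:adaptive}
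For all $n$, $d$, and $(\lambda_i)$, with $f$ as in~\eqref{eq:f},
\[
\min\{1,\cM_{\rm ad}\}\asymp\min\{1,\cM_{\rm reg}\}\asymp\min\{1,f\}.
\]
\end{theorem}

The upper bounds are those of~\cite{CLC25}, and the lower bounds are proved in Appendix~\ref{app:adaptive}. The adversary inspects the reliable samples, draws a decoy parameter from the resulting posterior, and makes all other samples symmetric between the truth and the decoy. Screening still returns a short list, but the reliable samples can no longer choose from it.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\toprule
 & Oblivious & Adaptive\\
\midrule
Example~\ref{ex:equal} & $a^2+d/n$ & $a^2+d/n$\\
Example~\ref{ex:semi} with $a^2=d/n_0$ & $a^2/\min\{\sqrt d,\ \log(e+n/n_0)\}$ & $a^2$\\
Example~\ref{ex:slow} & $r^2\log^*d$ & $r^2\log d$\\
\bottomrule
\end{tabular}
\caption{Minimax squared error of mean estimation at $\delta=1/5$, up to universal constants and truncation at one. The last column is of the order of $f$.}
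\label{tab:rates}
\end{table}

\begin{remark}
Table~\ref{tab:rates} shows that both ends of the range from $f/\sqrt d$ to $f$ occur in the oblivious model. The second row also shows that the advantage of adaptivity persists however many contaminated samples are collected. This differs from the setting of Blanc and Valiant~\cite{BV24}, where the entire sample is enlarged and subsampling removes the advantage. A separation of another kind, for mean testing with equal rates, is given in~\cite{CHLLN23}.
\end{remark}

\section{Conclusion}

Samples beyond the usual contamination threshold are useless, up to constants, against an adversary who sees the reliable data. Against an oblivious adversary they can reduce the squared error by as much as $\sqrt d$, and~\eqref{eq:Psi} gives the gain for every profile of rates. We have not determined the oblivious rate for linear regression, the rates when the squared error exceeds one, or what can be achieved in polynomial time.

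\appendix

\section{Properties of the rate}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

(i) Since $\kappa_0\ge3$, we have $\kappa_{s+2}\ge256$. The inequality $2^x\ge256x^3$ for $x\ge256$ gives the case $h=3$. Each further increment of $h$ multiplies $\kappa_{s+h}$ by at least $4$.

(ii) A minimizer $(m,j)$ in~\eqref{eq:rho} satisfies $a_m\le r\sqrt j$ and $m\ge k4^j/r^2$.

(iii) Let $m=N(r\sqrt{j/2})$. If $m\ge1$, then $r^2\le\rho_k^2\le r^2/2+k4^j/m$, which rearranges to the claim.

(iv) The first claim follows from the triangle inequality. If $s'$ attains the maximum defining $\bar x_s$, then $\bar x_{s'}\le2^{|s-s'|}\bar x_s=x_{s'}$, so $s'$ is a peak. Hence $\bar x_s^2\le\sum_{s'\text{ a peak}}4^{-|s-s'|}x_{s'}^2$. Sum over $s$ and use $\sum_{h\in\mathbb Z}4^{-|h|}=5/3$.

\subsection{Proof of Proposition~\ref{prop:examples}}\label{app:examples}

We will use $\sum_{s\le S}\kappa_s\le2d$. Also, for $k\in I_s$, Lemma~\ref{lem:basic}(i) gives $k4^k\le\kappa_{s+2}^3\le\kappa_{s+3}$.

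\paragraph{Example~\ref{ex:equal}.} Here $\rho_*^2=a^2+\ell/n$, and $r_S^2\ge\rho_d^2\ge d/n$ if $d\ge\ell$. For the upper bound, take $j=1$ in the top three levels. For $s\le S-3$, take $j=k$ to get $r_s^2\le a^2/\kappa_s+\kappa_{s+3}/n$, and sum over $s$.

\paragraph{Example~\ref{ex:semi}.} We have $\rho_k^2=\min(4k/n_0,g_k)$, where $g_k:=\min_{j\le k}\{a^2/j+k4^j/n\}$. Let $y=na^2/k$ and $\Lambda_k=\log(e+y)$. We claim that
\begin{equation}\label{eq:gk}
\frac{g_k}{a^2}=\min_{j\le k}\Big\{\frac1j+\frac{4^j}y\Big\}\asymp\frac1k+\frac1y+\frac1{\Lambda_k}.
\end{equation}
For every $j\le k$, the expression in braces is at least $1/k$ and at least $1/y$. It is also at least $1/\Lambda_k$, because $j\ge\Lambda_k$ implies $4^j/y\ge1$. Conversely, $j=\min(k,\lceil\Lambda_k/4\rceil)$ gives $1/j\le1/k+4/\Lambda_k$ and $4^j/y\le4\sqrt{e+y}/y\lesssim1/y+1/\Lambda_k$. This proves~\eqref{eq:gk}.

Since $\ell=3$ and $\rho_k^2\le3\rho_*^2$ for $k\le2$, we have $\Psi_{1/5}\gtrsim\rho_k^2$ for every $k\le d$. The choices $k=d$ and $k=\min(d,\lceil a\sqrt{n_0}\rceil)$ give, respectively,
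\[
\Psi_{1/5}\gtrsim\min\Big\{\frac d{n_0},\frac dn+\frac{a^2}{\Lambda_d}\Big\},\qquad
\Psi_{1/5}\gtrsim\min\Big\{\frac d{n_0},\frac a{\sqrt{n_0}}\Big\}.
\]
Together these are the lower bound in~\eqref{eq:semi}.

For the upper bound, $\rho_*^2\le3/n_0\le3\min(d/n_0,a/\sqrt{n_0})$. The bound $\rho_k^2\le4k/n_0$ gives $\sum_sr_s^2\le12d/n_0$. Next, let $u_s:=\max_{k\in I_s}\min(k/n_0,a^2/k)$. Then
\[
u_s\le\min\{\kappa_{s+1}/n_0,\ a^2/\kappa_s,\ a/\sqrt{n_0}\}.
\]
Summing geometrically on either side of $a\sqrt{n_0}$ gives $\sum_su_s\lesssim a/\sqrt{n_0}$. In the top three levels, \eqref{eq:gk} gives $r_s^2\lesssim u_s+d/n+a^2/\Lambda_d$. For $s\le S-3$, the choice $j=k$ gives $r_s^2\le4u_s+\kappa_{s+3}/n$. Summing over $s$ completes the proof of~\eqref{eq:semi}.

\paragraph{Example~\ref{ex:slow}.} For any $(m,j)$, either $a_m^2/j\ge r^2$, or $mr^2\le e^j$ and hence $k4^j/m\ge r^2$. Thus $\rho_k\ge r$. For $3\le k\le d$, take $j=\lceil\log_2k\rceil$ and $m=\lceil8^j/r^2\rceil\le16k^3/r^2\le n$. Then $a_m^2\le3jr^2$ and $k4^j/m\le r^2$, so $\rho_k\le2r$. The choice $m=\lceil1/r^2\rceil$ gives $\rho_*\le2r$. Therefore $\Psi_{1/5}\asymp(S+1)r^2\asymp r^2\log^*d$.

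For the last column of Table~\ref{tab:rates}, note that $\lambda_m\asymp\min(1,a_m)$. The first two rows are then immediate. In the third row, $m=\lceil d/r^2\rceil$ gives $f\lesssim r^2\log d$. Conversely, either $mr^2\ge\sqrt d$ and $a_m^2\ge\frac12r^2\log d$, or $d/m\ge r^2\sqrt d$.

\section{Proofs for the screening step}

\subsection{Proof of Lemma~\ref{lem:wills}}\label{app:wills}

Mourtada~\cite[Theorem 4.1]{Mou23} proved that $W(\varphi(U))\le W(U)$ for every $1$-Lipschitz map $\varphi$ from $U$ into Euclidean space. The value of $W$ does not change when the space is embedded in one of higher dimension. Map $U$ bijectively onto $U':=\{\epsilon e_l/\sqrt2:1\le l\le M\}$. All distances in $U'$ equal $\epsilon$, so this map is $1$-Lipschitz. For a standard Gaussian vector $g$, Jensen's inequality gives
\[
W(U)\ge W(U')=\E\exp\Big(\frac{\epsilon}{\sqrt2}\max_lg_l-\frac{\epsilon^2}4\Big)\ge\exp\Big(\frac\epsilon{\sqrt2}\,\E\max_lg_l-\frac{\epsilon^2}4\Big).
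\]
Since $\E\max_lg_l\ge c\sqrt{\log M}$ for $M\ge2$, the claim holds for a small enough $c_0$.

\subsection{Proof of Lemma~\ref{lem:screen}}\label{app:screen}

We start with (ii), which determines $C_1$. Let $\mathcal A$ be the class of cells $A(\nu,U)$ with $U\subseteq T$ and $|U|=M$. If $|T|\le2^k$, then $|\mathcal A|\le2^{kM}$, so its VC dimension is at most $kM$. If the dimension is at most $k$, each cell is an intersection of fewer than $M$ halfspaces, and the VC dimension is at most $2(k+1)M\log_2(3M)$ by~\cite{BEHW89}. In both cases it is $O(kM^2)$. By Lemma~\ref{lem:vc}, with probability at least $1-e^{-4k}$,
\begin{equation}\label{eq:dev}
\sup_{A\in\mathcal A}|R_m(A)-R(A)|\le CM\sqrt{k/m}\le CMr\,2^{-j/2}\le\frac{4Cr}M,
\end{equation}
where the last inequality uses $M^2\le4\cdot2^{j/2}$. Set $C_1:=4C$.

Let $\nu\in T$ satisfy $\|\nu-\theta\|\le r$, and let $U\ni\nu$ be $\Delta$-separated. For $\nu'\in U\setminus\{\nu\}$, write $u_{\nu'}:=(\nu'-\nu)/\|\nu'-\nu\|$. Since $K\ge5$, we have $r\le\|\nu'-\nu\|/4$. Hence
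\begin{align*}
A(\nu,U)-\theta&=\{x:\langle x+\theta-\nu,u_{\nu'}\rangle<\|\nu'-\nu\|/2\ \text{ for all }\nu'\}\\
&\supseteq\{x:\langle x,u_{\nu'}\rangle<\|\nu'-\nu\|/4\ \text{ for all }\nu'\}=A(\nu/2,U/2)-\nu/2 .
\end{align*}
It follows that
\[
R(A(\nu,U))\ge e^{-r\sqrt j}\gamma_\theta(A(\nu,U))\ge e^{-r\sqrt j}\gamma_{\nu/2}(A(\nu/2,U/2)).
\]
On the event~\eqref{eq:dev}, the candidate $\nu$ therefore survives. By maximality, the output has a point within $\Delta$ of $\nu$, and so within $Kr$ of $\theta$.

For (i), suppose that $U$ is a $\Delta$-separated set of $M$ survivors. Its cells are disjoint, so summing~\eqref{eq:survive} over $\nu\in U$ gives
\[
1\ge e^{-r\sqrt j}\,W(U/2)-C_1r .
\]
Choose $K\ge5$ so that $c_0(K-1)/5>C_1+1$, and let $c_1:=c_0/K$. The set $U/2$ is $\Delta/2$-separated, with $\Delta/2\le c_0$, and $\log M\ge j/6$. Lemma~\ref{lem:wills} gives
\[
e^{-r\sqrt j}\,W(U/2)\ge\exp\Big(\Big(\frac{c_0(K-1)}5-1\Big)r\sqrt j\Big)>1+C_1r,
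\]
a contradiction. The output thus has at most $M-1\le2^{j/4}$ points.

\section{Proofs for the hybrid estimator}

\subsection{Proof of Lemma~\ref{lem:pass}}\label{app:pass}

For each $q\in I_s$, we have $\rho_q\le\rbar_s$. Lemma~\ref{lem:basic}(ii) provides $J(q)\le q$ with
\[
N\big(\rbar_s\sqrt{J(q)}\big)\ge q\,4^{J(q)}/\rbar_s^2 .
\]
In particular, $(q,J(q))$ is admissible. Let $k'$ be the largest $q\in I_s$ with $J(q)\le\kappa_s$. It exists because $J(\kappa_s)\le\kappa_s$. Set $j':=J(k')$.

If $k'=k$, take $j:=j'$. Otherwise, take $j:=J(k'+1)\le k'+1\le k$. By maximality of $k'$, we have $j>\kappa_s$. Hence $4^j\ge2^{\kappa_s}2^j\ge k2^j$, and $(k,j)$ is admissible.

Finally, a minimizer $m$ in the definition of $\rho_*$ satisfies $a_m\le\rbar_*$ and $m\ge\ell/\rho_*^2=2\ell/\rbar_*^2$. Thus $(\ell,1)$ is admissible at $\rbar_*$.

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

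Every $\rbar_s$, as well as $\rbar_*$, is at most $\sqrt{2\Psi_\delta}$. We take $c$ small enough that these are at most $1/10$ and all radii $K^3v_s$ are at most $c_1$.

\paragraph{Batches.} Each step has a pair $(k,j)$ that is admissible at some $\rbar$, namely $\rbar_s$ in pass $s$ and $\rbar_*$ in the final step. Let $m:=\lceil k2^j/\rbar^2\rceil\ge100$. Admissibility means that $m\le n$ and $a_i\le\rbar\sqrt j$ for all $i\le m$. The batch of the step consists of the indices in $(m/2,m]$ that lie in one residue class modulo $13$. It has at least $m/26-1\ge m/36$ elements. Each step is run with a radius $r\ge6\rbar$, since $\rbar_{s-1}\le2\rbar_s$. Its batch therefore has at least $k2^j/r^2$ samples, all with $a_i\le r\sqrt j$.

We assign the residues as follows. Pass $s$ is run at most twice, so it accounts for at most four steps. Give these steps four different residues that depend only on $s\bmod3$, using twelve residues in total. Give the thirteenth residue to the final step.

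Two distinct steps with the same residue then belong to passes $s$ and $s+h$, for some $h\ge3$. Let $m$ and $m'$ be their values of $m$. By Lemma~\ref{lem:basic}(i) and (iv),
\[
m\le\frac{2\kappa_{s+1}2^{\kappa_{s+1}}}{\rbar_s^2}\le\frac{2\kappa_{s+2}^2}{\rbar_s^2},
\qquad
m'\ge\frac{\kappa_{s+h}}{4^h\rbar_s^2}\ge\frac{4\kappa_{s+2}^3}{\rbar_s^2}\ge2m .
\]
The intervals $(m/2,m]$ and $(m'/2,m']$ are disjoint. Hence all batches are disjoint.

\paragraph{Complexities.} We show by downward induction that $\dim V_{s+1}\le\min(\kappa_{s+1},d)$, and that every step receives an input of the complexity it is designed for. The dimension bound holds for $s=S$.

Given an input of complexity $\min(\kappa_{s+1},d)$, the first step of pass $s$ returns at most $2^{j/4}\le2^{k'}$ points, by Lemmas~\ref{lem:screen}(i) and~\ref{lem:pass}. The second returns at most $2^{\kappa_s}$ points. If $s\ge1$, this is a valid input for pass $s-1$, which returns at most $2^{\kappa_{s-1}}=\kappa_s$ points. Hence $\dim V_s\le\kappa_s\le d$. If $s=0$, it is a valid input for the final step, which returns at most one point. If $S=-1$, the final step is applied in dimension $d<\ell$.

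\paragraph{Error.} Let $\Pi_s$ be the orthogonal projection onto $V_s$. Consider a step in round $s$, and condition on the batches of all earlier steps. Then $V_{s+1}$ and the candidates are fixed. By~\eqref{eq:dominate}, the projected samples of the current batch are independent, and their laws dominate $e^{-a_i}$ times the standard Gaussian on $V_{s+1}$ centered at $\Pi_{s+1}\mu$.

We may thus apply Lemma~\ref{lem:screen}(ii) to each step in turn, with $\theta=\Pi_{s+1}\mu$. If the first $q$ steps of round $s$ succeed, their output has a point within $K^qv_s$ of $\theta$, as the next step requires. The steps of pass $s$ have complexity at least $\kappa_s$, so the probability that some step fails is at most
\[
e^{-4\ell}+4\sum_{s\ge0}e^{-4\kappa_s}\le9e^{-4\ell}\le\delta .
\]

Suppose that all steps succeed. For $s\ge1$, the subspace $V_s\subseteq V_{s+1}$ contains a point within $K^4v_s$ of $\Pi_{s+1}\mu$, so $\|(\Pi_{s+1}-\Pi_s)\mu\|\le K^4v_s$. Also, $\muhat\in V_1$ and $\|\muhat-\Pi_1\mu\|\le K^4v_0$. By orthogonality and Lemma~\ref{lem:basic}(iv),
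\[
\|\muhat-\mu\|^2=\|\muhat-\Pi_1\mu\|^2+\sum_{s=1}^S\|(\Pi_{s+1}-\Pi_s)\mu\|^2\lesssim\rbar_*^2+\sum_{s=0}^S\rbar_s^2\lesssim\Psi_\delta .
\]

\section{Proofs of the lower bounds}

We repeatedly use the identity $\int\max(p,q)=1+\mathrm{TV}(p,q)$ and the bound $\mathrm{TV}(\gamma_\theta,\gamma_{\theta'})\le\|\theta-\theta'\|/2$.

\subsection{Proof of Lemma~\ref{lem:hide}}\label{app:hide}

Suppose first that $b\ge r\sqrt D$. The maximum over the cube factorizes across coordinates, so $\int\max_\theta\phi_\theta\le(1+\tau)^D\le e^{r\sqrt D}\le e^b$. We may take every $p_\theta$ to be the normalized maximum.

If $b<r$, take $p_\theta=\phi_\theta$. Then $H^2=2(1-e^{-\tau^2/2})\le\tau^2$, which is within the stated bound.

In the remaining case, $b\ge r$. Define
\[
p_\theta:=\max(e^{-b}\phi_\theta,\ z\phi_0).
\]
The integral of this function is continuous in $z$, and it is the same for all $\theta$ because $\|\theta\|=r$. It is at least $1$ when $z=1$, and at most $e^{-b/2}(1+r/2)\le1$ when $z=e^{-b/2}$. Choose $z\in[e^{-b/2},1]$ to make it equal to $1$.

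Let $E_\theta:=\{e^{-b}\phi_\theta>z\phi_0\}$. This set is contained in $\{x:\langle x,\theta\rangle-r^2/2>b/2\}$. Under $\gamma_\theta$, the variable $\langle x,\theta\rangle-r^2/2$ has law $\cN(r^2/2,r^2)$, and $r^2/2\le b/4$. Hence
\[
\gamma_\theta(E_\theta)\le\exp\big(-b^2/(32r^2)\big).
\]
Let $\theta$ and $\theta'$ differ in coordinate $l$, and consider a point $x$ where $\phi_\theta\ge\phi_{\theta'}$. If $x\notin E_\theta$, then $p_\theta=p_{\theta'}$ at $x$. If $x\in E_\theta$, then at $x$ we have
\[
0\le\sqrt{p_\theta}-\sqrt{p_{\theta'}}\le\sqrt{\phi_\theta}-\sqrt{\phi_{\theta'}}=(1-e^{-\tau|x_l|})\sqrt{\phi_\theta}\le\tau|x_l|\sqrt{\phi_\theta}.
\]
The region where $\phi_\theta<\phi_{\theta'}$ is symmetric. Since $\int x_l^4\phi_\theta=3+6\tau^2+\tau^4\le5$, the Cauchy--Schwarz inequality gives
\[
H^2(p_\theta,p_{\theta'})\le2\tau^2\int_{E_\theta}x_l^2\phi_\theta\le2\sqrt5\,\tau^2\exp\big(-b^2/(64r^2)\big).
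\]

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Throughout, $\epsilon:=1/100$. We bound the two parts of $\Psi_\delta$ separately.

\paragraph{The term $\rho_*$.} Let $w:=\min(1,\rho_*)$. As in Lemma~\ref{lem:basic}(iii), $N(w/\sqrt2)\le2\ell/w^2$. Consider the means $\pm\epsilon we_1$. By Lemma~\ref{lem:hide} with $D=1$, each sample with $a_i>w/\sqrt2$ can be given the same law under both means. Give the other samples their clean Gaussian laws. The KL divergence between the two joint laws is at most $4\epsilon^2\ell\le0.01\log(1/\delta)$. By~\cite[Theorem 2.2]{Tsy09}, every test errs under one of the means with probability at least $\frac14\delta^{0.01}>\delta$. Hence $\cM_{\rm ob}(\delta)\ge\epsilon^2w^2$.

\paragraph{Choice of levels.} Assume $S\ge0$, and apply Lemma~\ref{lem:basic}(iv) to $x_s:=\min(1,r_s)$. Keep the peaks in the residue class modulo $3$ with the largest sum of squares, and call them $s_1<\dots<s_L$. With $w_u:=x_{s_u}$, we have
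\begin{equation}\label{eq:peaks}
\sum_{u=1}^Lw_u^2\ge\frac15\sum_{s=0}^Sx_s^2\ge\frac15\min\Big(1,\sum_{s=0}^Sr_s^2\Big).
\end{equation}
Choose $k_u\in I_{s_u}$ with $\rho_{k_u}\ge w_u$, and let $t_u:=w_u\sqrt{k_u/2}$. Lemma~\ref{lem:basic}(iii) gives
\begin{equation}\label{eq:count}
N(w_u\sqrt{j/2})\le2k_u4^j/w_u^2,\qquad1\le j\le k_u .
\end{equation}
For $u<L$, let $h:=s_{u+1}-s_u\ge3$. Both indices are peaks, so $2^{-h}\le w_{u+1}/w_u\le2^h$. By Lemma~\ref{lem:basic}(i), $k_{u+1}\ge4^{h+1}k_u4^{k_u}$. Combining these facts with~\eqref{eq:count} at $j=k_u$, we obtain
\begin{equation}\label{eq:separate}
t_{u+1}\ge2t_u,\qquad N(t_u)\le\frac{k_{u+1}}{2w_{u+1}^2}.
\end{equation}

\paragraph{Construction.} Set $k_0:=0$ and $t_0:=0$. Split the first $k_L\le d$ coordinates into blocks of sizes $d_u:=k_u-k_{u-1}\ge k_u/2$. In block $u$, the mean lies in $\{\pm\tau_u\}^{d_u}$, where $\tau_u:=\epsilon w_u/\sqrt{d_u}$. Its remaining coordinates are zero. Note that $\tau_u^2k_u/w_u^2\le2\epsilon^2$.

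Sample $i$ spends on block $u$ the budget
\[
b_{iu}:=\tfrac13\min(a_i,t_u)\,\mathbf 1\{a_i>t_{u-1}\}.
\]
By~\eqref{eq:separate}, the blocks with $t_u<a_i$ receive at most $2a_i/3$ in total. At most one other block receives anything, and it receives $a_i/3$. Thus $\sum_ub_{iu}\le a_i$.

Let $P_i$ be the product, over blocks, of the densities from Lemma~\ref{lem:hide} with $(D,r,b)=(d_u,\epsilon w_u,b_{iu})$, together with a standard Gaussian on the remaining coordinates. Then $P_i\ge e^{-a_i}\gamma_\mu$, so this is a valid oblivious contamination.

\paragraph{Flipping one sign.} Changing one sign in block $u$ changes only the $u$th factor of each $P_i$. We sum the resulting squared Hellinger distances over three groups of samples.
\begin{enumerate}
\item Samples with $a_i>t_u$ have $b_{iu}=t_u/3\ge\epsilon w_u\sqrt{d_u}$, and contribute nothing.
\item For $u\ge2$, samples with $a_i\le t_{u-1}$ contribute at most $5\tau_u^2N(t_{u-1})\le5\epsilon^2$ in total, by~\eqref{eq:separate}.
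\item All other samples have $b_{iu}=a_i/3$ and $a_i\le t_u$. Let $j\le k_u$ be the least positive integer with $a_i\le w_u\sqrt{j/2}$. Then $a_i^2\ge w_u^2(j-1)/2$, so the sample contributes at most
\[
5\tau_u^2\exp\Big(-\frac{j-1}{1152\,\epsilon^2}\Big)\le5\tau_u^2\,8^{1-j}.
\]
By~\eqref{eq:count}, this group contributes at most $10\tau_u^2k_uw_u^{-2}\sum_{j\ge1}4^j8^{1-j}\le160\epsilon^2$.
\end{enumerate}
The two joint laws are therefore within $\sqrt{165}\,\epsilon<0.13$ in total variation.

\paragraph{Conclusion.} Draw the signs independently and uniformly. For any estimator, each coordinate of $\muhat$ has the wrong sign with probability at least $(1-0.13)/2>0.43$, where a zero is read as positive. Let $Y$ be the sum of $\mu_l^2$ over the coordinates $l$ with a wrong sign, and let $\Sigma:=\epsilon^2\sum_uw_u^2$. Then
\[
Y\le\|\muhat-\mu\|^2,\qquad Y\le\Sigma,\qquad\E Y\ge0.43\,\Sigma .
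\]
Hence $\Prob(Y>\Sigma/5)\ge0.23>\delta$, and $\cM_{\rm ob}(\delta)\ge\Sigma/5$. Together with~\eqref{eq:peaks} and the bound for $\rho_*$, this proves the theorem.

\subsection{Proof of Theorem~\ref{thm:adaptive}}\label{app:adaptive}

Chaudhuri et al.~\cite{CLC25} prove that $\cM_{\rm ad}\le Cf$ and $\cM_{\rm reg}\le Cf$ whenever $f$ is below a universal constant. This gives the upper bounds.

We prove the two lower bounds together. Write $\theta$ for the parameter and $p_\theta$ for the density of a clean sample. In both problems, $\mathrm{TV}(p_\theta,p_{\theta'})\le\|\theta-\theta'\|$; for regression, this follows by conditioning on $\xi_i$. Let $t^2:=\min(1,f)/2$ and $J:=\{i:\lambda_i\le t\}$. If $J$ is nonempty, then $2t^2\le f\le t^2+d/|J|$. In all cases, therefore, $|J|\le d/t^2$.

\paragraph{The decoy.} Draw $\theta\sim\cN(0,\frac{t^2}{20d}I_d)$. The posterior of $\theta$ given $X_J:=(X_i)_{i\in J}$ is Gaussian, with covariance
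\[
\Gamma=\Big(\frac{20d}{t^2}I_d+G\Big)^{-1},
\]
where $G=|J|I_d$ for mean estimation and $G=\sum_{i\in J}\xi_i\xi_i^\top$ for regression. The adversary draws $\theta'$ from this posterior using fresh randomness. Given $X_J$, the vectors $\theta$ and $\theta'$ are i.i.d., so $\theta-\theta'\sim\cN(0,2\Gamma)$.

Since $2\operatorname{tr}\Gamma\le t^2/10$, we have $\|\theta-\theta'\|\le t$ with probability at least $0.9$. Since $\E\operatorname{tr}G=d|J|$, we have $\operatorname{tr}G\le10d|J|$ with probability at least $0.9$. On the latter event, at least $d/2$ eigenvalues of $G$ are at most $20|J|\le20d/t^2$, so at least $d/2$ eigenvalues of $\Gamma$ are at least $t^2/(40d)$. A $\chi^2_p$ variable exceeds a small universal multiple of $p$ with probability at least $0.9$, for every $p\ge1$. Thus, for a universal $c'>0$, the event
\[
E:=\{c't\le\|\theta-\theta'\|\le t\}
\]
has probability at least $0.7$.

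\paragraph{The outliers.} For $i\in J$, and for all $i$ when $E$ fails, the adversary uses $X_i$ itself as the outlier. On $E$, define
\[
q:=\frac{\max(p_\theta,p_{\theta'})}{1+\mathrm{TV}(p_\theta,p_{\theta'})}\ge\frac{p_\theta}{1+t}.
\]
For $i\notin J$, we have $\lambda_i>t$ and hence $q\ge(1-\lambda_i)p_\theta$. The adversary draws these outliers independently from the densities $(q-(1-\lambda_i)p_\theta)/\lambda_i$. For each fixed $\theta$, this is a valid adaptive strategy.

Given $(\theta,\theta',X_J)$, on the event $E$, the observations $(Z_i)_{i\notin J}$ are i.i.d.\ from $q$. Both $q$ and $E$ are symmetric in $\theta$ and $\theta'$. The law of $(\theta,\theta',Z_1,\dots,Z_n)$ restricted to $E$ is therefore invariant under exchanging $\theta$ and $\theta'$. On $E$, any estimate $\widehat\theta$ is at distance at least $c't/2$ from one of them. Hence
\[
\Prob\big(\|\widehat\theta-\theta\|\ge c't/2\big)\ge\tfrac12\Prob(E)\ge0.35>\tfrac15 .
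\]
The same bound holds for some fixed $\theta$, so both minimax errors are at least $(c't/2)^2\gtrsim\min(1,f)$.

\end{document}
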